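\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sp}{\mathfrak{S}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\AC}{\mu_{\mathrm{AC}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Strict Positivity of the AC--Conductivity\\ of Free Fermions in Disordered Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
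\maketitle

\begin{abstract}
We determine the frequencies at which free lattice fermions in an i.i.d.\ random potential absorb electromagnetic energy. For every dimension, positive temperature, non--zero disorder strength and non--degenerate bounded single--site law, the support of the AC--conductivity measure is the difference set $\Sp-\Sp$ of the almost sure spectrum. In particular, every non--zero compactly supported electromagnetic potential produces heat. For regular single--site densities, such as the uniform one, we prove a pointwise statement: the measure dominates a continuous, strictly positive density at all non--zero frequencies in the interior of $\Sp-\Sp$. At the largest frequency it has a Lifshitz tail with exponent $d/2$.
\end{abstract}

\noindent\textbf{Keywords:} Anderson model, conductivity measure, heat production, Lifshitz tails

\smallskip
\noindent\textbf{Mathematics Subject Classification 2020:} 82C70, 82B44, 47B80

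\section{Introduction}

The heat absorbed by free fermions in a random potential from a weak electric field is governed by a positive measure $\AC$ on the non--zero frequencies. This AC--conductivity measure was introduced by Klein, Lenoble and M\"uller \cite{KLM,KM08}. Bru, de Siqueira Pedra and Hertling derived it from the second law of thermodynamics \cite{BPH3,BPH}. In Drude's model it has a Lorentzian density, so that every frequency produces heat. We ask to what extent this holds for the quantum system.

The closest earlier results concern the total mass. By \cite[Theorem 4.7]{BPH}, $\AC\neq0$ at sufficiently high temperature, and the heat production is then positive for fields outside a meager set. Klein and M\"uller \cite[Theorem 2.1]{KM15} proved $\AC\neq 0$ at all positive temperatures, for single--site laws with a bounded density. They also observed that $\AC$ is carried by $\Sp-\Sp$, where $\Sp$ is the almost sure spectrum. Neither result locates the mass inside this set. Other work gives upper bounds at low frequency \cite{KLM} and regularity at strong disorder \cite{BH}. At zero frequency, the preprint \cite{Gao} proposes a proof of positive conductivity in an energy window of the weakly disordered three--dimensional model.

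We show that the trivial obstruction is the only one: $\supp\AC=\Sp-\Sp$ whenever the potential is not constant. For regular single--site densities we show that the conductivity is strictly positive at \emph{each} non--zero frequency in the interior of this set, in every dimension and at every disorder strength. This is an analogue for the conductivity of the lower bound on the density of states proposed by Wegner \cite{W} and proved in \cite{HM}. Finally, we find the exponent with which $\AC$ vanishes at the end of its support. Lifshitz tails for a different quantity, the interband absorption coefficient of a pair of Hamiltonians, are studied in \cite{KK}.

The pointwise bound requires two things. First, eigenvalues must occur at two prescribed energies simultaneously. We obtain this by combining the eigenvalue counting of \cite{W,HM} with a topological argument in two parameters. The Jacobian that appears is the one used in Klopp's decorrelation estimates \cite{Klopp}. Second, the velocity matrix element between the two eigenvectors must not be small. We reduce the problem to two sites, as in \cite{AM,Minami}, and control the matrix element by a polynomial whose leading coefficient does not depend on the environment. Only one of the two energies has to be localized. At positive temperature the states near the band edge are partly occupied, so the known localization of these states suffices.

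The main results are Theorems \ref{thm:support} (support), \ref{thm:two} (lower bound at two energies), \ref{thm:positive} (strict positivity) and \ref{thm:edge} (absorption edge). The text has three further sections:

\begin{itemize}
\item Section \ref{sec:setup} expresses $\AC$ through the current--current correlation measure.
\item Section \ref{sec:results} states the results and says what remains open.
\item Section \ref{sec:proofs} contains the estimates on which they rest.
\end{itemize}

\begin{notation}[Constants]
The letters $c$ and $C$ stand for positive finite constants whose values may change. They never depend on the volume. We write $|Z|$ for the Lebesgue measure or the cardinality of a set $Z$.
\end{notation}

\section{Setup of the Problem}\label{sec:setup}

Let $d\geq1$, $\LL:=\mathbb{Z}^d$ and $\lambda,\beta>0$. Let $\omega(x)$, $x\in\LL$, be independent with a common law $\mathfrak{a}_{\mathbf 0}$ on $[-1,1]$. \emph{We always assume that $\mathfrak{a}_{\mathbf 0}$ is not a point mass.} The one--particle Hamiltonian of \cite{BPH} is
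\[
H=\Delta_{\mathrm d}+\lambda V_\omega=-T+U,\qquad (T\psi)(x):=\sum_{|y-x|=1}\psi(y),\qquad U(x):=2d+\lambda\omega(x).
\]
We denote by $\{\ee_x\}$ the canonical basis of $\ell^2(\LL)$ and set $\Lambda_L:=[-L,L]^d\cap\LL$. Let $S$ be the support of the law of $U(0)$, with minimum $s_-$ and maximum $s_+$. The almost sure spectrum is $\Sp=S+[-2d,2d]$. Put
\[
E_\pm:=s_\pm\pm2d,\qquad \nu_*:=E_+-E_-,\qquad \bar E:=\max\{|E_-|,|E_+|\}.
\]

The velocity in the direction $e_1$ is $-i\nabla$, where $(\nabla\psi)(x):=\psi(x+e_1)-\psi(x-e_1)$. The \emph{current--current correlation measure} (see \cite{BH,KM08}) is the finite, positive, symmetric measure $\m$ on $\Sp\times\Sp$ given by
\[
\int f(E)g(E')\,\dd\m=\E\langle\ee_0,f(H)\nabla^*g(H)\nabla\ee_0\rangle .
\]
By cyclicity of the trace per unit volume, for bounded real $f,g$ and every $x\in\LL$,
\begin{equation}\label{eq:norm}
\int f(E)^2g(E')^2\,\dd\m=\E\|g(H)\nabla f(H)\ee_x\|^2 .
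\end{equation}
For finite $\Lambda\subset\LL$, let $H_\Lambda$ be the restriction of $H$ to $\ell^2(\Lambda)$. Denote its eigenvalues by $E_1\leq E_2\leq\cdots$ and choose real orthonormal eigenvectors $\phi_j$. Testing against polynomials shows that the measures
\begin{equation}\label{eq:finite}
\m_\Lambda:=\frac1{|\Lambda|}\,\E\sum_{j,k}\langle\phi_j,\nabla\phi_k\rangle^2\,\delta_{(E_j,E_k)}
\end{equation}
converge weakly to $\m$ along $\Lambda=\Lambda_L$, as $L\to\infty$.

Let $\mathfrak f(E):=(1+\mathrm e^{\beta E})^{-1}$. In \cite[Section 5]{BPH} the paramagnetic conductivity is written as $\sigma_{\mathrm p}(t)=\Gamma_{1,1}(t)-\Gamma_{1,1}(0)$. Carrying out the sums over sites and permutations in the definition of $\Gamma_{1,1}$ gives
\[
\Gamma_{1,1}(t)=\int_0^\beta\E\langle\ee_0,\mathrm e^{(\alpha-it)H}\mathfrak f(H)\nabla^*\mathrm e^{(\beta-\alpha+it)H}\mathfrak f(H)\nabla\ee_0\rangle\,\dd\alpha
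=\int \mathrm e^{it(E'-E)}w_\beta\,\dd\m ,
\]
where $w_\beta(E,E'):=(\mathfrak f(E)-\mathfrak f(E'))/(E'-E)$, extended continuously to the diagonal. Hence $\sigma_{\mathrm p}(t)=\int(\cos(t\nu)-1)\AC(\dd\nu)$ with
\begin{equation}\label{eq:AC}
\AC(B)=\int\mathbf 1[E'-E\in B\setminus\{0\}]\,w_\beta\,\dd\m ,\qquad
\tfrac\beta4\mathrm e^{-\beta\bar E}\leq w_\beta\leq\tfrac\beta4\ \text{ on }\Sp\times\Sp.
\end{equation}
Up to a factor $\pi$, this is also the measure of \cite{KM08,KM15} away from $\nu=0$.

For $\mathbf A\in C_0^\infty(\R\times\R^d;\R^d)$, let $\hat E_{\mathbf A}(\nu,x)$ be the Fourier transform in time of the electric field $-\partial_t\mathbf A$. It vanishes at $\nu=0$. The heat production considered in \cite[Theorem 4.7]{BPH} is therefore
\begin{equation}\label{eq:heat}
\mathbf Q(\mathbf A)=\frac12\int\AC(\dd\nu)\int_{\R^d}|\hat E_{\mathbf A}(\nu,x)|^2\,\dd^dx .
\end{equation}

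\section{Absorption Spectrum of Fermion Systems}\label{sec:results}

The first result needs no assumption on $\mathfrak a_{\mathbf 0}$ beyond those above. It covers Bernoulli potentials, for example.

\begin{theorem}[Support of the conductivity measure]\label{thm:support}
For all $d\geq1$ and $\lambda,\beta>0$, one has $\supp\m=\Sp\times\Sp$, and the support of $\AC$ in $\R$ is
\[
\Sp-\Sp=\lambda(\supp\mathfrak a_{\mathbf 0}-\supp\mathfrak a_{\mathbf 0})+[-4d,4d].
\]
\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{lem:support}. The second follows from (\ref{eq:AC}), since the pairs with $E\neq E'$ are dense in $\Sp\times\Sp$.
\end{proof}

Consequently, \cite[Theorem 4.7]{BPH} holds at all temperatures, and its exceptional set is $\{0\}$.

\begin{corollary}[Heat production]
For all $d\geq1$ and $\lambda,\beta>0$, one has $\mathbf Q(\mathbf A)>0$ for every $\mathbf A\in C_0^\infty(\R\times\R^d;\R^d)\setminus\{0\}$, and $\sigma_{\mathrm p}(t)<0$ for every $t\neq0$.
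\end{corollary}

\begin{proof}
The inner integral in (\ref{eq:heat}) and $1-\cos(t\nu)$ are non--negative real analytic functions of $\nu$ that do not vanish identically. Each is thus positive on a non--empty open subset of $[-4d,4d]\setminus\{0\}$.
\end{proof}

A measure of full support may still be singular. For the pointwise bound we assume:
\begin{itemize}
\item[(R)] $S=[s_-,s_+]$, and $U(0)$ has a bounded density $\rho$ that is essentially bounded away from zero on each compact subset of $(s_-,s_+)$.
\end{itemize}
Let $\Xi$ be the region of localization, that is, the union of the open intervals $I\subset(E_-,E_+)$ for which there are $s\in(0,1)$ and $c,C$ with
\begin{equation}\label{eq:loc}
\sup_{E\in I,\ \eta>0}\E|\langle\ee_x,(H-E-i\eta)^{-1}\ee_y\rangle|^s\leq C\mathrm e^{-c|x-y|},\qquad x,y\in\LL .
\end{equation}
We use the theorem on band edge localization \cite[Section 7.1]{Stolz}: under (R), for every $d\geq 1$ and $\lambda>0$, the set $\Xi$ contains $(E_-,E_-+\delta)$ and $(E_+-\delta,E_+)$ for some $\delta>0$.

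\begin{theorem}[Lower bound at two energies]\label{thm:two}
Assume {\rm(R)}. Let $E_0\in\Xi$ and $E_0'\in(E_-,E_+)\setminus\{E_0\}$. Then there is $c>0$ such that $\m(Z)\geq c|Z|$ for all Borel subsets $Z$ of some neighborhood of $(E_0,E_0')$.
\end{theorem}

The proof is given in Sections \ref{sec:cross} and \ref{sec:matrix}. Nothing is assumed about the spectral type near $E_0'$. This is what allows us to reach all frequencies.

\begin{theorem}[Strict positivity of the AC--conductivity]\label{thm:positive}
Assume {\rm(R)}, and let $d\geq1$ and $\lambda>0$ be arbitrary. There is a continuous function $\varsigma>0$ on $\{0<|\nu|<\nu_*\}$ such that, on this set and for every $\beta>0$,
\[
\AC(\dd\nu)\geq\beta\mathrm e^{-\beta\bar E}\,\varsigma(\nu)\,\dd\nu .
\]
\end{theorem}

\begin{proof}
Let $0<\nu_0<\nu_*$. Choose $E_0\in\Xi$ so close to $E_-$ that $E_0':=E_0+\nu_0<E_+$. By Theorem \ref{thm:two}, the image of $\m$ under $(E,E')\mapsto E'-E$ dominates a positive multiple of Lebesgue measure near $\nu_0$. By symmetry the same holds near $-\nu_0$. Glue these bounds with a partition of unity and use (\ref{eq:AC}).
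\end{proof}

The range of frequencies is optimal, because $\AC$ vanishes outside $[-\nu_*,\nu_*]$. The next result shows that $\varsigma$ must degenerate at $\pm\nu_*$. It does not require (R).

\begin{theorem}[Absorption edge]\label{thm:edge}
Suppose that $\mathbb P(|U(0)-s_\pm|\leq\eps)\geq\eps^{C}$ for both signs and all small $\eps>0$. Then, for all $d\geq1$ and $\lambda,\beta>0$,
\[
\lim_{\eps\to0^+}\frac{\log|\log\AC([\nu_*-\eps,\nu_*])|}{\log\eps}=-\frac d2 .
\]
\end{theorem}

\begin{proof}
Let $N$ be the integrated density of states. Under our hypothesis, $\log|\log N(E_-+\eps)|/\log\eps\to-d/2$ by Simon's theorem on Lifshitz tails \cite{Simon}. If $E,E'\in\Sp$ and $E'-E\geq\nu_*-\eps$, then $E\leq E_-+\eps$. Hence (\ref{eq:norm}), (\ref{eq:AC}) and $\|\nabla\|=2$ give $\AC([\nu_*-\eps,\nu_*])\leq\beta N(E_-+\eps)$. The matching lower bound is Lemma \ref{lem:edge}.
\end{proof}

\begin{remark}[Zero temperature and what remains open]
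At zero temperature and Fermi level $E_F\in(E_-,E_+)$, one replaces $\mathfrak f$ by $\mathbf 1_{(-\infty,E_F]}$ in $w_\beta$, see \cite{KM08}. The support of the resulting measure is again determined by $\supp\m=\Sp\times\Sp$. Under {\rm(R)}, Theorem \ref{thm:two} gives a locally uniform positive lower bound on its density for $\operatorname{dist}(E_F,\Xi)<|\nu|<\nu_*$. Indeed, for such $\nu$ there are $E_-<E<E_F<E'<E_+$ with $E'-E=|\nu|$ and with $E$ or $E'$ in $\Xi$.

We have not proved the pointwise bound when both energies lie outside $\Xi$, which is the case needed for low frequencies in a metal at zero temperature. We also make no claim on the rate of $\varsigma(\nu)$ as $\nu\to0$.
\end{remark}

\section{Technical Proofs}\label{sec:proofs}

Section \ref{sec:model} completes the proofs of Theorems \ref{thm:support} and \ref{thm:edge}. Sections \ref{sec:cross} and \ref{sec:matrix} are independent of it and prove Theorem \ref{thm:two}.

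\subsection{Potentials That Absorb at Two Given Energies}\label{sec:model}

We construct potentials for which the force $[H,\nabla]$ has rank two, so that its matrix elements can be computed.

\begin{proposition}[Steps and impurities]\label{prop:model}
Let $a,b\in S$. There are a potential $U_\circ\in S^\LL$ and a function $\gamma\geq0$, positive a.e.\ on $(a-2d,a+2d)\times(b-2d,b+2d)$, with the following properties. For $H_\circ:=-T+U_\circ$, the commutator $F:=[H_\circ,\nabla]$ is supported in $\Lambda_1$, and
\begin{equation}\label{eq:model}
\|g(H_\circ)Ff(H_\circ)\|_{\mathrm{HS}}^2\geq\iint f(E)^2g(E')^2\gamma(E,E')\,\dd E\,\dd E'
\end{equation}
for all real continuous $f,g$. If $(a,b)=(s_-,s_+)$, then $U_\circ$ takes only the values $s_\pm$, and the integral of $\gamma$ over $[E_-,E_-+\eps]\times[E_+-\eps,E_+]$ is at least $\eps^C$ for small $\eps$.
\end{proposition}

\begin{proof}
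Let $r(z)$ be the diagonal Green function of $-T$ at the endpoint of a half line, so that $r+1/r=-z$. Its boundary value $r(E)$ is continuous and injective on $\R$. It satisfies $0<|r(E)|\leq1$, with $|r(E)|<1$ for $|E|>2$, and $\im r(E)=\frac12\sqrt{(4-E^2)_+}$.

Consider on $\mathbb Z$ the step potential equal to $a$ for $x\leq0$ and to $b$ for $x>0$. With $r_a:=r(E-a)$ and $r_b:=r(E-b)$, its Green matrix on the sites $\{0,1\}$ is
\[
\mathsf G=\begin{pmatrix}1/r_a&-1\\-1&1/r_b\end{pmatrix}^{-1},\qquad
\im\mathsf G=\frac{(\im r_a)\,\xi\xi^*+(\im r_b)\,\zeta\zeta^*}{|1-r_ar_b|^2},
\]
where $\xi:=(1,r_b)^\top$ and $\zeta:=(r_a,1)^\top$. Thus the $2\times2$ spectral measure on these sites dominates
\begin{equation}\label{eq:step}
\tfrac1{4\pi}\big((\im r_a)\,\xi\xi^*+(\im r_b)\,\zeta\zeta^*\big)\,\dd E .
\end{equation}

\emph{Case 1: $d=1$ and $a\neq b$.} Let $U_\circ$ be the step. Then $F=(a-b)\sigma$, where $\sigma:=|\ee_0\rangle\langle\ee_1|+|\ee_1\rangle\langle\ee_0|$. The left side of (\ref{eq:model}) is $(a-b)^2\operatorname{tr}(f(H_\circ)^2\sigma g(H_\circ)^2\sigma)$. Keep the first term of (\ref{eq:step}) at $E$ and the second at $E'$. This gives (\ref{eq:model}) with
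\[
\gamma(E,E')=c\,\im r(E-a)\,\im r(E'-b)\,\big|1+\overline{r(E-b)}\,r(E'-a)\big|^2 .
\]
For each $E$ the last factor vanishes for at most one $E'$. If $(a,b)=(s_-,s_+)$, it is bounded below near $(E_-,E_+)$, because $|r(E_--b)|<1$. All assertions follow.

\emph{Case 2: $d\geq2$ or $a=b$.} Let $H_0$ have the potential $a$ for $x_d\leq0$ and $b$ for $x_d>0$. This potential does not depend on $x_1$, so $[H_0,\nabla]=0$. Choose $q\neq0$ with $a+q\in S$, taking $q=b-a$ if $a\neq b$. Put $H_\circ:=H_0+q|\ee_0\rangle\langle\ee_0|$ and $\chi:=\nabla\ee_0$. Then
\[
F=-q\big(|\ee_0\rangle\langle\chi|+|\chi\rangle\langle\ee_0|\big).
\]
The reflection $x_1\mapsto-x_1$ commutes with $H_\circ$. The vector $\ee_0$ is even, $\chi$ is odd, and $H_\circ=H_0$ on odd vectors. Hence the two terms of $g(H_\circ)Ff(H_\circ)$ are Hilbert--Schmidt orthogonal, and
\[
\|g(H_\circ)Ff(H_\circ)\|_{\mathrm{HS}}^2\geq q^2\|g(H_\circ)\ee_0\|^2\,\|f(H_0)\chi\|^2 .
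\]

The operator $H_0$ separates into $d$ one--dimensional operators, and $\ee_0$ and $\chi$ are product vectors. Their spectral measures for $H_0$ are therefore convolutions. Each free factor is an arcsine or semicircle law, up to normalization, and dominates $c\im r(E)\,\dd E$. The step factor dominates $c(\im r_a+\im r_b)\,\dd E$ by (\ref{eq:step}). So both spectral measures dominate $c(\varpi(E-a)+\varpi(E-b))\,\dd E$, where $\varpi$ is the $d$--fold convolution of $\im r$. Note that $\varpi(E)\geq c(2d-|E|)^C$ for $|E|<2d$.

Let $G_0(E):=\langle\ee_0,(H_0-E-i0)^{-1}\ee_0\rangle$, which is finite a.e. By the rank--one formula, the absolutely continuous part of the spectral measure of $\ee_0$ for $H_\circ$ has density $\pi^{-1}|1+qG_0|^{-2}\im G_0$. We may thus take
\[
\gamma(E,E')=c\,\varpi(E-a)\,\varpi(E'-b)\,|1+qG_0(E')|^{-2}.
\]
Borel transforms of finite measures satisfy the weak type bound $|\{|G_0|>t\}|\leq C/t$. Hence $|G_0|\leq C/\eps$ on at least half of $[E_+-\eps,E_+-\eps/2]$, which gives the last assertion.
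\end{proof}

\begin{lemma}[Full support]\label{lem:support}
$\supp\m=\Sp\times\Sp$.
\end{lemma}

\begin{proof}
Let $E,E'\in\Sp$, and let $f,g$ be real and continuous with $f(E)g(E')\neq0$. Choose $a,b\in S$ with $|E-a|\leq2d$ and $|E'-b|\leq2d$. By Proposition \ref{prop:model},
\[
[H_\circ,g(H_\circ)\nabla f(H_\circ)]=g(H_\circ)Ff(H_\circ)\neq0 .
\]
So $g(H_\circ)\nabla f(H_\circ)\ee_x\neq0$ for some $x$. The vector $g(H)\nabla f(H)\ee_x$ depends continuously on $U\in S^\LL$ in the product topology, and every neighborhood of $U_\circ$ has positive probability. Hence (\ref{eq:norm}) is strictly positive.
\end{proof}

\begin{lemma}[Lower bound at the edge]\label{lem:edge}
Under the hypothesis of Theorem \ref{thm:edge}, for every $\delta>0$ and all small $\eps>0$,
\[
\AC([\nu_*-\eps,\nu_*])\geq\exp\big(-\eps^{-d/2-(d+1)\delta}\big).
\]
\end{lemma}

\begin{proof}
We may assume $\delta<1$. Take $\vartheta\in C_0^\infty((-\frac12,\frac12);[0,1])$ equal to one on $[-\frac14,\frac14]$. Set
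\[
f(E):=\vartheta((E-E_-)/\eps),\qquad g(E):=\vartheta((E_+-E)/\eps),\qquad \ell:=\lceil\eps^{-1/2-\delta}\rceil .
\]
After the substitution $E=E_-+\nu_*\sin^2(\theta/2)$, the functions $f$ and $g$ are even and periodic in $\theta$, with $k$--th derivatives $O(\eps^{-k/2})$. Truncating their cosine series yields polynomials $\tilde f,\tilde g$ in $E$ of degree at most $\ell$. They approximate $f,g$ uniformly on $[E_-,E_+]$ with an error $O(\eps^\infty)$, that is, smaller than any power of $\eps$.

Apply Proposition \ref{prop:model} with $(a,b)=(s_-,s_+)$. It gives $\|g(H_\circ)Ff(H_\circ)\|_{\mathrm{HS}}\geq\eps^C$. Since $F$ has rank two, replacing $f,g$ by $\tilde f,\tilde g$ changes this operator by $O(\eps^\infty)$ in Hilbert--Schmidt norm. The new operator annihilates $\ee_x$ for $x\notin\Lambda_{\ell+1}$. Hence $\|g(H_\circ)Ff(H_\circ)\ee_x\|\geq\eps^C$ for some $x\in\Lambda_{\ell+1}$. As $F=[H_\circ,\nabla]$, there is $y\in\Lambda_{\ell+2}$ with
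\[
\|g(H_\circ)\nabla f(H_\circ)\ee_y\|\geq\eps^{C_1},
\]
where $C_1$ does not depend on $\eps$.

Now let $U\in S^\LL$ satisfy $|U-U_\circ|\leq\eps^{C_1+2}$ on $\Lambda_{3\ell+4}$. We pass from $U_\circ$ to $U$ in two steps. Changing the potential inside this box changes the vector above by $O(\eps^{C_1+1})$, because $\|f(H)-f(H')\|\leq C\eps^{-1}\|H-H'\|$ by Duhamel's formula, and likewise for $g$. Changing it outside does not affect $\tilde g(H)\nabla\tilde f(H)\ee_y$, and so costs $O(\eps^\infty)$. Therefore $\|g(H)\nabla f(H)\ee_y\|\geq\eps^{C_1}/2$ with probability at least $\eps^{C\ell^d}$. Conclude with (\ref{eq:norm}) and (\ref{eq:AC}).
\end{proof}

\subsection{Eigenvalues at Two Prescribed Energies}\label{sec:cross}

Let $N_0$ be the integrated density of states of $-T$. It is continuous, and its density $n_0$ is the $d$--fold convolution of the arcsine density. So $n_0>0$ on $(-2d,2d)$ and $n_0=0$ outside $[-2d,2d]$. Moreover, $n_0$ is continuous outside $P:=\{-2d,-2d+4,\dots,2d\}$. The next lemma will allow us to move two eigenvalues independently. Its proof uses a classical representation of $n_0$ by Bessel functions.

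\begin{lemma}[Translates of the free density of states]\label{lem:bessel}
Let $\nu\neq0$ and $k\neq0$ be real. There is no open interval $I\subset(-2d,2d)$ on which $n_0(E+\nu)=k\,n_0(E)$ a.e.
\end{lemma}

\begin{proof}
Suppose there is one. Shrink $I$ so that $I$ and $I+\nu$ avoid $P$. For $E\notin P$,
\[
n_0(E)=\frac1\pi\re\int_0^\infty\mathrm e^{iEt}J_0(2t)^d\,\dd t,\qquad \pi iJ_0(2t)=K_0(-2it)-K_0(2it),
\]
the integral being improper. Expand the $d$--th power. In the half plane $\re t\geq0$, the term $\mathrm e^{iEt}K_0(-2it)^jK_0(2it)^{d-j}$ grows at most like a power of $\log|t|$ at $0$. At infinity it equals $\mathrm e^{i(E+4j-2d)t}O(|t|^{-d/2})$. By Jordan's lemma we may rotate its contour to $t=\pm iu$, $u>0$, according to the sign of $E+4j-2d$. This sign is constant on $I$.

Use $K_0(\mathrm e^{\pm i\pi}y)=K_0(y)\mp i\pi I_0(y)$ and set $\varkappa(u):=K_0(2u)/I_0(2u)$. We obtain real polynomials $p,q$ such that, for $E\in I$,
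\[
n_0(E)=\int_0^\infty\mathrm e^{-Eu}I_0(2u)^dp(\varkappa(u))\,\dd u+\int_0^\infty\mathrm e^{Eu}I_0(2u)^dq(\varkappa(u))\,\dd u ,
\]
both integrals being absolutely convergent. The same holds on $I+\nu$ with polynomials $\tilde p,\tilde q$. Uniqueness of the two--sided Laplace transform gives
\[
\tilde p(\varkappa(u))=k\,\mathrm e^{\nu u}p(\varkappa(u)),\qquad \tilde q(\varkappa(u))=k\,\mathrm e^{-\nu u}q(\varkappa(u)),\qquad u>0.
\]
As $u\to0$, one has $\varkappa(u)\sim\log(1/u)$. If $p\neq0$, the rational function $\tilde p/p-k$ therefore decays faster than any power at infinity. It then vanishes identically, which forces $\nu=0$. Hence $p=0$, and likewise $q=0$. This contradicts $n_0>0$ on $I$.
\end{proof}

From now on we assume (R) and fix $(E_0,E_0')$ as in Theorem \ref{thm:two}. In a finite volume $\Lambda$ the spectrum is almost surely simple, since the discriminant is a non--zero polynomial in the potential. By first order perturbation theory,
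\[
J^{jk}_{xy}:=\det\frac{\partial(E_j,E_k)}{\partial(U(x),U(y))}=\phi_j(x)^2\phi_k(y)^2-\phi_j(y)^2\phi_k(x)^2 .
\]

\begin{lemma}[Lower bound on the Jacobian]\label{lem:lower}
There are a square $\W$ centered at $(E_0,E_0')$, a constant $c_0>0$ and cubes $B_1,B_2\subset\LL$, with $y_1-x_1\geq2$ for all $x\in B_1$ and $y\in B_2$, such that
\[
\sum_{x\in B_1}\sum_{y\in B_2}\E\sum_{j,k}|J^{jk}_{xy}|\,\mathbf 1_Z(E_j,E_k)\geq c_0|Z|
\]
for all cubes $\Lambda\supset B:=B_1\cup B_2$ and all Borel sets $Z\subset\W$.
\end{lemma}

\begin{proof}
Each of the functions $n_0(E_0-\cdot)$ and $n_0(E_0'-\cdot)$ is positive on some subinterval of $(s_-,s_+)$. By Lemma \ref{lem:bessel} they are linearly independent as elements of $L^1(s_-,s_+)$. Hence the map
\[
\Psi(t_1,t_2):=\big(N_0(E_0-t_1)+N_0(E_0-t_2),\ N_0(E_0'-t_1)+N_0(E_0'-t_2)\big)
\]
is a $C^1$ diffeomorphism near some point $t^0\in(s_-,s_+)^2$. Choose $\varrho>0$ and a compact neighborhood $\mathcal R\subset(s_-,s_+)^2$ of $t^0$ that $\Psi$ maps homeomorphically onto $\Psi(t^0)+[-\varrho,\varrho]^2$.

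Let $B_1,B_2$ be cubes of side $\ell$, separated as in the statement. Fix the potential outside $B$. On $B_i$ put $U(x)=t_i+\xi_x$, where $t\in\mathcal R$ and $\xi\in[-\theta,\theta]^B$. Let $n(E)$ and $n_{\mathrm{out}}(E)$ count the eigenvalues in $(-\infty,E]$ of $H_\Lambda$ and $H_{\Lambda\setminus B}$, respectively. Cutting the bonds that leave $B$ is a perturbation of rank $O(\ell^{d-1})$. The normalized counting function of $-T$ on a cube converges uniformly to $N_0$, which is uniformly continuous. By the min--max principle we can therefore fix $\theta$ and $\W$ small and $\ell$ large so that, for $(E,E')\in\W$,
\begin{align*}
|n(E)-n_{\mathrm{out}}(E)-\ell^d\Psi_1(t)|&\leq\ell^d\varrho/2,\\
|n(E')-n_{\mathrm{out}}(E')-\ell^d\Psi_2(t)|&\leq\ell^d\varrho/2 .
\end{align*}
These bounds are uniform in $\Lambda$, $t$, $\xi$ and the potential outside $B$.

Given $(E,E')\in\W$, set
\[
j:=\lceil n_{\mathrm{out}}(E)+\ell^d\Psi_1(t^0)\rceil,\qquad k:=\lceil n_{\mathrm{out}}(E')+\ell^d\Psi_2(t^0)\rceil .
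\]
On the side $\Psi_1=\Psi_1(t^0)+\varrho$ of $\mathcal R$ we have $n(E)\geq j$, and on the opposite side $n(E)<j$. In particular $1\leq j\leq|\Lambda|$, and $E_j\leq E$ on the first side while $E_j>E$ on the second. The same holds for $E_k$ and $E'$ on the other two sides. By the Poincar\'e--Miranda theorem there is $t\in\mathcal R$ with $(E_j,E_k)=(E,E')$.

The eigenvalues are Lipschitz functions of $t$. The area formula thus yields
\[
\int_{\mathcal R}\sum_{j,k}\Big|\det\frac{\partial(E_j,E_k)}{\partial(t_1,t_2)}\Big|\,\mathbf 1_Z(E_j,E_k)\,\dd t\geq|Z| .
\]
Where the spectrum is simple, this determinant equals $\sum_{x\in B_1,y\in B_2}J^{jk}_{xy}$.

Finally, take $t$ and $\xi$ uniformly distributed and independent. The resulting potential on $B$ has a bounded density. For small $\theta$ its support is a compact subset of $(s_-,s_+)^B$. By (R), its law is at most a constant times the true law. Averaging over $\xi$ and the potential outside $B$ proves the lemma.
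\end{proof}

We shrink $\W$ so that $|E'-E|\geq c$ on $\W$ and so that (\ref{eq:loc}) holds on its first side. The following upper bound will let us discard unlikely environments.

\begin{lemma}[Upper bound on the Jacobian]\label{lem:upper}
Let $x\neq y$ be in $\Lambda$. For almost every potential on $\Lambda\setminus\{x,y\}$ and every Borel set $Z\subset\R^2$,
\[
\iint\sum_{j,k}|J^{jk}_{xy}|\,\mathbf 1_Z(E_j,E_k)\,\dd U(x)\,\dd U(y)\leq2|Z| .
\]
\end{lemma}

\begin{proof}
Fix $(E,E')$. By the area formula, it suffices to show that there are at most two points $(U(x),U(y))$ at which the spectrum is simple and $(E_j,E_k)=(E,E')$ with $J^{jk}_{xy}\neq0$. Such a point is a common zero of $\det(H_\Lambda-E)$ and $\det(H_\Lambda-E')$ at which the two gradients are linearly independent.

Each of these polynomials is a multiple of $U(x)U(y)$ plus an affine function. So some non--trivial linear combination of them is affine. If there is a point as above, this combination is not constant, and its zero set is a line. On that line one of the two polynomials has degree at most two and has a simple zero. Hence there are at most two common zeros.
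\end{proof}

\subsection{Velocity Matrix Elements}\label{sec:matrix}

Let $L$ be large and let $\Lambda$ be any cube with $\Lambda_L\subset\Lambda\subset\Lambda_{3L}$. Fix $x\in B_1$ and $y\in B_2$, and put $K:=\{x,y\}$. For a finite set $\Lambda'$ write $G_{\Lambda'}(\zeta):=(H_{\Lambda'}-\zeta)^{-1}$. At a fixed real $\zeta$ this inverse exists almost surely. We use the a priori bound of Aizenman and Molchanov \cite{AM,Stolz}: for a bounded density and $0<s<1$,
\begin{equation}\label{eq:apriori}
\E|G_{\Lambda'}(\zeta;z,z')|^s\leq C_s\qquad\text{for all finite }\Lambda',\ z,z'\in\Lambda'\text{ and }\zeta\in\mathbb C .
\end{equation}

For $(E,E')\in\W$ and $\alpha,\alpha'\in K$, define
\[
u_\alpha:=\ee_\alpha+G_{\Lambda\setminus K}(E)T\ee_\alpha,\qquad
\Gamma_{\alpha\alpha'}:=E\delta_{\alpha\alpha'}+\langle T\ee_\alpha,G_{\Lambda\setminus K}(E)T\ee_{\alpha'}\rangle .
\]
Define $u'_\alpha$ and $\Gamma'$ in the same way at $E'$, and set $M_{\alpha\alpha'}:=\langle u_\alpha,\nabla u'_{\alpha'}\rangle$. These quantities are real and depend only on the potential outside $K$. The sites $x,y$ are not neighbors, so with $\mathsf U:=\operatorname{diag}(U(x),U(y))$,
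\begin{equation}\label{eq:schur}
(H_\Lambda-E)u_{\alpha'}=\sum_{\alpha\in K}(\mathsf U-\Gamma)_{\alpha\alpha'}\ee_\alpha .
\end{equation}
Let $\phi,\psi$ be real eigenvectors of $H_\Lambda$ with eigenvalues $E,E'$, and let $p,q\in\R^K$ be their restrictions to $K$. Then $\phi=\sum p_\alpha u_\alpha$ and $\psi=\sum q_\alpha u'_\alpha$. Therefore
\begin{equation}\label{eq:pq}
\mathsf Up=\Gamma p,\qquad \mathsf Uq=\Gamma'q,
\end{equation}
and $\langle\phi,\nabla\psi\rangle=p^\top Mq$.

We now eliminate $\mathsf U$, $p$ and $q$. Put $\tau:=\Gamma_{xy}$, $\tau':=\Gamma'_{xy}$ and $\Delta_\alpha:=\Gamma'_{\alpha\alpha}-\Gamma_{\alpha\alpha}$, and define
\begin{align*}
\mathsf a&:=\Delta_x\Delta_yM_{xy}-\tau'\Delta_yM_{xx}+\tau\Delta_xM_{yy},\\
\mathsf b&:=\Delta_x\Delta_yM_{yx}+\tau\Delta_yM_{xx}-\tau'\Delta_xM_{yy},\\
\mathcal Q(X,Y)&:=\Delta_x\Delta_yXY-(\tau Y-\tau'X)(\tau X-\tau'Y),\\
R&:=\Delta_x\Delta_y\,\mathcal Q(\mathsf b,-\mathsf a).
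\end{align*}
Thus $R$ is a homogeneous polynomial of degree $10$ in the entries of $\Gamma$, $\Gamma'$ and $M$.

\begin{lemma}[Elimination]\label{lem:elim}
Let $\Gamma,\Gamma',M,\mathsf U$ be any real $2\times2$ matrices, with $\Gamma,\Gamma'$ symmetric and $\mathsf U$ diagonal. If $R\neq0$ and $p,q\neq0$ satisfy (\ref{eq:pq}), then $p^\top Mq\neq0$.
\end{lemma}

\begin{proof}
Let $X:=p_xq_y$ and $Y:=p_yq_x$. Eliminating the diagonal entries of $\mathsf U$ from (\ref{eq:pq}) gives
\[
\Delta_xp_xq_x=\tau Y-\tau'X,\qquad \Delta_yp_yq_y=\tau X-\tau'Y .
\]
Multiplying these identities yields $\mathcal Q(X,Y)=0$. Substituting them into $p^\top Mq$ yields $\Delta_x\Delta_y\,p^\top Mq=\mathsf aX+\mathsf bY$.

Since $R\neq0$, we have $\Delta_x\Delta_y\neq0$ and $(\mathsf a,\mathsf b)\neq0$. Also $(X,Y)\neq0$, since otherwise all four products $p_\alpha q_{\alpha'}$ would vanish. If $p^\top Mq=0$, then $(X,Y)$ is a non--zero multiple of $(\mathsf b,-\mathsf a)$. This gives $\mathcal Q(\mathsf b,-\mathsf a)=0$, a contradiction.
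\end{proof}

Call a random quantity \emph{tight} if its modulus exceeds $D$ with a probability that tends to zero as $D\to\infty$, uniformly in $L$, $\Lambda$ and $(E,E')\in\W$. Sums and products of finitely many tight quantities are tight. The next lemma is the main estimate. It does not use localization.

\begin{lemma}[Lower bound on $R$]\label{lem:R}
$1/R$ is tight.
\end{lemma}

\begin{proof}
In this proof all distances are $\ell^1$ distances. Let $n:=|x-y|\geq2$, $Q:=\{z:\operatorname{dist}(z,K)\leq n+1\}$ and $Q':=Q\setminus K$. Consider the matrix
\[
\Theta:=H_{Q'}-E-\mathbf 1_{Q'}T\,G_{\Lambda\setminus Q}(E)\,T\mathbf 1_{Q'}
\]
on $\ell^2(Q')$, and the analogous matrix $\Theta'$ at $E'$. Add a real number $h$ to the potential at every site of $Q'$. By the Schur complement formula,
\begin{equation}\label{eq:uh}
u_\alpha|_{Q'}=(\Theta+h)^{-1}T\ee_\alpha,\qquad u_\alpha|_{\Lambda\setminus Q}=G_{\Lambda\setminus Q}(E)\,T\,(u_\alpha|_{Q'}).
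\end{equation}
Set $\mathcal D(h):=\det(\Theta+h)\det(\Theta'+h)$, a monic polynomial of degree $2|Q'|$. The entries of $\Gamma$, $\Gamma'$ and $M$ become polynomials in $h$ after multiplication by $\mathcal D(h)$. Hence $\mathcal D^{10}R$ is a polynomial in $h$.

We find its leading coefficient by letting $h\to\infty$ with everything else fixed. Expand (\ref{eq:uh}) in powers of $1/h$. The last term of $\Theta$ only links sites at distance $n+1$ from $K$. Apart from this term and the diagonal, $-\Theta$ is the adjacency matrix of $Q'$. Therefore
\[
u_\alpha(z)=O\big(h^{-\min\{|z-\alpha|,\,n+1\}}\big)\qquad\text{for all }z .
\]
If $|z-\alpha|<n$, the coefficient of $h^{-|z-\alpha|}$ is the number of shortest lattice paths from $\alpha$ to $z$. The same holds for $u'_\alpha$. With $\nu:=E'-E$, it follows that
\[
\Delta_x,\Delta_y=\nu+O(h^{-1}),\qquad \tau,\tau'=O(h^{1-n}),\qquad M_{xx},M_{yy}=O(h^{-1}).
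\]

In $M_{xy}=\sum_zu_x(z)(u_y'(z+e_1)-u_y'(z-e_1))$ every term is $O(h^{1-n})$. The order $h^{1-n}$ is attained exactly when the bond involved is a step of a shortest path from $x$ to $y$. Let $\kappa\geq1$ be the number of such paths. Each has $y_1-x_1$ steps in the direction $e_1$ and none in the direction $-e_1$. The same count applies to $M_{yx}$, with the opposite sign. Thus
\[
M_{xy}=\kappa(y_1-x_1)h^{1-n}+O(h^{-n}),\qquad M_{yx}=-\kappa(y_1-x_1)h^{1-n}+O(h^{-n}).
\]
So both $\mathsf a$ and $-\mathsf b$ equal $\nu^2\kappa(y_1-x_1)h^{1-n}+O(h^{-n})$, and
\[
R=\nu^8\kappa^2(y_1-x_1)^2\,h^{2-2n}\big(1+O(h^{-1})\big).
\]
Consequently $\mathcal D^{10}R$ has degree at most $20|Q'|$, and its leading coefficient is at least $\nu^8$, whatever the potential.

Let $0<\eps<1$. Factorizing this polynomial shows that $|\mathcal D^{10}R|\geq\nu^8\eps^{20|Q'|}$ unless $h$ lies within $\eps$ of a root. Now condition on the potential outside $Q'$. The set of potentials on $Q'$ for which
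\[
|\mathcal D(0)^{10}R|<\nu^8\eps^{20|Q'|}
\]
meets every line parallel to $(1,\dots,1)$ in a set of length $O(\eps)$. Since $\rho$ is bounded and compactly supported, this set has probability $O(\eps)$ by Fubini's theorem. Thus $1/(\mathcal D(0)^{10}R)$ is tight. So is $\mathcal D(0)$, by (\ref{eq:apriori}) for $\Lambda\setminus Q$. The lemma follows.
\end{proof}

Localization at $E$ enters only in the following bound.

\begin{lemma}[Upper bounds]\label{lem:tight}
$\|\Gamma\|$, $\|\Gamma'\|$, $\|u_x\|$, $\|u_y\|$ and $\|M\|$ are tight.
\end{lemma}

\begin{proof}
For $\Gamma$ and $\Gamma'$ use (\ref{eq:apriori}). Let $G:=(H-E-i\eta)^{-1}$, $\alpha\in K$ and $z\in\Lambda$. By the resolvent identity,
\[
|G_\Lambda(E+i\eta;\alpha,z)|\leq|G(\alpha,z)|+\sum_{\substack{w\in\Lambda,\ w'\notin\Lambda\\|w-w'|=1}}|G(\alpha,w')|\,|G_\Lambda(E+i\eta;w,z)| .
\]
Take the power $s/2$, with $s$ as in (\ref{eq:loc}). Apply the Cauchy--Schwarz inequality, (\ref{eq:loc}) and (\ref{eq:apriori}), and let $\eta\to0$ by Fatou's lemma. Since $\Lambda_L\subset\Lambda\subset\Lambda_{3L}$, we get
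\[
\E|G_\Lambda(E;\alpha,z)|^{s/2}\leq C\mathrm e^{-c|z|}+CL^{d-1}\mathrm e^{-cL}\leq C\mathrm e^{-c|z|}.
\]
By (\ref{eq:apriori}) also $\E|(\nabla u'_{\alpha'})(z)|^{s/2}\leq C$ for all $z$. Another use of the Cauchy--Schwarz inequality shows that
\[
\Sigma:=\sum_{\alpha,\alpha'\in K}\sum_{z\in\Lambda}|G_\Lambda(E;\alpha,z)|\,\big(1+|(\nabla u'_{\alpha'})(z)|\big)
\]
has a bounded moment of order $s/4$. By (\ref{eq:schur}), $\|u_x\|$, $\|u_y\|$ and $\|M\|$ are at most $C\|\mathsf U-\Gamma\|\,\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Fix $\delta>0$ with $4\|\rho\|_\infty^2|B_1||B_2|\,\delta\leq c_0$. For $K=\{x,y\}$ as above, call $(E,E')\in\W$ \emph{good} if all quantities of this subsection are defined and
\[
\|\Gamma\|,\ \|\Gamma'\|,\ \|M\|,\ \|u_x\|,\ \|u_y\|,\ 1/|R|\ \leq D .
\]
The set of good pairs depends measurably on the potential outside $K$, and does not depend on $U(x)$ or $U(y)$. By Lemmata \ref{lem:R} and \ref{lem:tight}, we can fix $D$ so that every pair is good with probability at least $1-\delta$, for all admissible $\Lambda$ and $K$.

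Let $Z\subset\W$ be a Borel set, and let $Z_{\mathrm{bad}}$ be the set of its pairs that are not good. Then $\E|Z_{\mathrm{bad}}|\leq\delta|Z|$. Conditioning on the potential outside $K$ and using Lemma \ref{lem:upper}, we obtain
\begin{equation}\label{eq:bad}
\E\sum_{j,k}|J^{jk}_{xy}|\,\mathbf 1_{Z_{\mathrm{bad}}}(E_j,E_k)\leq2\|\rho\|_\infty^2\delta|Z| .
\end{equation}

Consider the tuples $(\Gamma,\Gamma',M,\mathsf U,p,q)$ that satisfy (\ref{eq:pq}) with $|p|=|q|=1$, with the diagonal entries of $\mathsf U$ in $S$, and with $\|\Gamma\|,\|\Gamma'\|,\|M\|,1/|R|\leq D$. They form a compact set. By Lemma \ref{lem:elim}, $|p^\top Mq|\geq c$ on this set.

Suppose that $(E_j,E_k)$ is good, and let $p,q$ be the restrictions of $\phi_j,\phi_k$ to $K$. By homogeneity, $|\langle\phi_j,\nabla\phi_k\rangle|\geq c|p||q|$. Moreover, $1=\|\phi_j\|\leq2D|p|$. Hence
\[
|J^{jk}_{xy}|\leq|p|^2|q|^2\leq C\,\|\mathbf 1_B\phi_j\|^2\,\langle\phi_j,\nabla\phi_k\rangle^2 .
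\]
Sum this bound and (\ref{eq:bad}) over $x\in B_1$ and $y\in B_2$. By the choice of $\delta$, the pairs that are not good account for at most half of the lower bound in Lemma \ref{lem:lower}. Therefore
\[
\E\sum_{j,k}\|\mathbf 1_B\phi_j\|^2\,\langle\phi_j,\nabla\phi_k\rangle^2\,\mathbf 1_Z(E_j,E_k)\geq c|Z| .
\]

Apply this to $\Lambda=\Lambda_{2L}-z$ for each $z\in\Lambda_L$. By translation invariance, the same inequality holds in $\Lambda_{2L}$ with $B$ replaced by $B+z$. Sum over $z$ and use $\sum_z\|\mathbf 1_{B+z}\phi_j\|^2\leq|B|$. In the notation (\ref{eq:finite}),
\[
|B|\,|\Lambda_{2L}|\,\m_{\Lambda_{2L}}(Z)\geq c\,|\Lambda_L|\,|Z| .
\]
So $\m_{\Lambda_{2L}}$ dominates $c\,\dd E\,\dd E'$ on $\W$, uniformly for large $L$. Testing against non--negative continuous functions supported in $\W$ and letting $L\to\infty$ gives the same bound for $\m$ in the interior of $\W$.
\end{proof}

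\end{document}
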